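\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Space-filling curves]{Space-filling curves of self-similar sets:\\ a short proof of the Dai--Rao--Zhang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Rao and Zhang proved that a self-similar set with a skeleton and the open set condition has a space-filling curve, which comes either from a self-similar zipper or from an Euler tour. We give a short proof of the whole theorem, including this alternative.

The main idea is to choose the orientation of each cell at the moment it is inserted into the tour, so that the tour never has to be repaired. Apart from the contraction principle, the only results quoted are Hutchinson's basic theorem on self-similar sets and Perron's theorem on positive matrices.
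\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The classical space-filling curves are obtained by iterating a substitution rule. Dai, Rao and Zhang \cite{DRZ} showed that such a rule exists for a large class of self-similar sets. The purpose of this paper is to prove their theorem in a simple way.

\subsection{A brief history}
Curves generated by substitutions were studied by Hutchinson \cite{Hut}, Dekking \cite{Dek} and Hata \cite{Hata}. Remes \cite{Remes} proved that a connected self-similar set of dimension $s$ with the open set condition is a $1/s$-H\"older image of an interval; see also Badger and Vellis \cite{BV}. That theorem provides neither a substitution rule nor control of the measure. Rao and Zhang \cite{RZ1} obtained curves with the stronger properties of Definition \ref{def:opt} from linear graph-directed systems, and \cite{DRZ} constructs these systems from a skeleton. Connected self-similar sets of finite type have skeletons \cite{RZ3}. We know of no proof of the theorem of \cite{DRZ} other than the original one.

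Throughout, $\cS=\{S_j\}_{j=1}^N$, $N\ge 2$, is an iterated function system (IFS) of contracting similitudes of $\R^d$, with ratios $r_j$ and invariant set $K=\bigcup_j S_j(K)$. Define $s$ by $\sum_j r_j^s=1$. The \emph{open set condition} (OSC) asks for a non-empty open set $O$ whose images $S_j(O)$ are disjoint subsets of $O$. It implies $0<\cH^s(K)<\infty$, and we then put $\mu=\cH^s|_K/\cH^s(K)$. Lebesgue measure on $[0,1]$ is denoted by $\cL$.

\begin{defi}\label{def:opt}
A surjection $\psi:[0,1]\to K$ is a \emph{space-filling curve}, or \emph{optimal parametrization}, of $K$ if
\begin{itemize}
\item[(i)] it restricts to a bijection between two sets of full measure;
\item[(ii)] $\mu(\psi(F))=\cL(F)$ and $\cL(\psi^{-1}(B))=\mu(B)$ for all Borel sets $F\subset[0,1]$, $B\subset K$;
\item[(iii)] it is $1/s$-H\"older continuous.
\end{itemize}
\end{defi}

Let $\Sigma=\{1,\dots,N\}$. For a word $I=i_1\dots i_n$, put $S_I=S_{i_1}\circ\dots\circ S_{i_n}$ and $r_I=r_{i_1}\cdots r_{i_n}$. The IFS $\cS^n=\{S_I\}_{I\in\Sigma^n}$ has the same $K$ and $s$ as $\cS$, and inherits the OSC.

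\subsection{Skeletons and zippers}
The \emph{Hata graph} of a finite set $A\subset K$ has vertex set $\Sigma$, two letters $i,j$ being adjacent when $S_i(A)$ meets $S_j(A)$. If this graph is connected and $A\subset\bigcup_jS_j(A)$, then $A$ is a \emph{skeleton} of $\cS$.

The ordered IFS $(S_j)_{j=1}^N$ is a \emph{self-similar zipper} \cite{ATK} if there are points $x_0,\dots,x_N$ such that $S_j(\{x_0,x_N\})=\{x_{j-1},x_j\}$ for every $j$.

\subsection{Graphs and Euler-partitions}
An edge $v$ is an abstract object with an origin and a terminus in $\R^d$, and $v^{-1}$ is its reverse. A \emph{trail} $\Lambda=v_1+\dots+v_m$ is a sequence of distinct edges, each beginning where the previous one ends. Its reverse is $\Lambda^{-1}=v_m^{-1}+\dots+v_1^{-1}$. The edge $S_I(v_k)$ joins the images of the ends of $v_k$. Edges coming from different pairs $(I,k)$ are always regarded as different. An \emph{orientation vector} $\beta\in\{1,-1\}^{\Sigma^n}$ determines the \emph{refined graph}
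$$
G(\cS^n,\Lambda,\beta)=\bigcup_{I\in\Sigma^n}S_I(\Lambda^{\beta_I}),
$$
and the trails $S_I(\Lambda^{\beta_I})$ are its \emph{cells}. A trail \emph{contains} a cell if it contains all edges of that cell.

\begin{defi}
Let $\Lambda=v_1+\dots+v_m$ and $\Lambda'=v_1'+\dots+v_m'$ be trails. An \emph{Euler-partition} $P$ of level $n$, with \emph{input} $\Lambda$ and \emph{output} $\Lambda'$, consists of an orientation vector $\beta$ and trails $P_1,\dots,P_m$ which together use each edge of $G(\cS^n,\Lambda,\beta)$ exactly once, where $P_i$ runs from the origin to the terminus of $v_i'$.

We call $P$ \emph{consistent} if $\Lambda'=\Lambda$, and \emph{full} if every $P_i$ contains a cell.
\end{defi}

A consistent Euler-partition defines the \emph{edge-to-trail substitution} $\tau:v_i^{\pm1}\mapsto P_i^{\pm1}$, which is iterated by the rule $\tau(S_I(v))=S_I(\tau(v))$.

A \emph{cycle through $A$} is a trail $\overrightarrow{a_1a_2}+\dots+\overrightarrow{a_ma_1}$, where $a_1,\dots,a_m$ is an enumeration of $A$. The \emph{Euler-tour method} of \cite[Section 8]{DRZ} iterates the substitution of a consistent Euler-partition whose input is a cycle through a skeleton. Two conditions are imposed there. The partition must be \emph{primitive}: the matrix whose $(i,k)$ entry counts the edges $S_I(v_k^{\pm1})$ in $P_i$ has a power with positive entries. It must also have a \emph{pure cell}: some $\tau^q(v_i)$ contains a cell. A full partition satisfies both conditions.

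\subsection{The theorem}
The following is the main theorem of \cite{DRZ}.

\begin{theorem}\label{thm:main}
If $\cS$ has a skeleton and satisfies the OSC, then $K$ admits a space-filling curve. More precisely, either a rearrangement of $\cS$ is a self-similar zipper, or a space-filling curve of $K$ is obtained by the Euler-tour method.
\end{theorem}

We split it into an analytic and a combinatorial statement.

\begin{theorem}\label{thm:curve}
Let $\cS$ satisfy the OSC, and let $\tau$ be the substitution of a consistent full Euler-partition with input $\Lambda$. Then the broken lines $\tau^q(\Lambda)$, suitably parametrized, converge uniformly to a space-filling curve of $K$.
\end{theorem}

\begin{theorem}\label{thm:tour}
Let $A$ be a skeleton of $\cS$. Suppose that $K$ is not a point and that no rearrangement of $\cS$ is a self-similar zipper. Then some cycle through $A$ is the input of a consistent full Euler-partition.
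\end{theorem}

The hard part of the original proof is primitivity. In \cite[Sections 9--11]{DRZ}, a consistent tour with a nesting (`bubbling') property is built first. It is then made primitive by reversing certain subgraphs (`kingdoms'), which are found by classifying and counting the cells along very long trails. Our main new step, Lemma \ref{lem:insert}, replaces this by one choice of sign at each insertion of a cell. We also detect zippers by a single inequality for lengths of chains, and we need no theory of graph-directed systems.

Several ideas are borrowed. From \cite{DRZ} we take the use of reversed cells, the insertion of cells one at a time (which goes back to Hierholzer \cite{Hier}), the pigeonhole argument for consistency, and the roles of column sums and pure cells in Section \ref{sec:curve}. The parameter intervals there are the measure-recording system of \cite{RZ1}. The fixed-point construction of the curve follows \cite{Hut}, and the H\"older bound is a standard rescaling argument; compare \cite[Section 2]{BP}. Refining chains of cells is also a standard device; see \cite{BV}.

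The plan of the paper is as follows. Section \ref{sec:skeleton} separates zippers from the other systems. Theorem \ref{thm:curve} is proved in Section \ref{sec:curve}, Theorem \ref{thm:tour} in Section \ref{sec:tour}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{\textbf{Skeletons and zippers}}\label{sec:skeleton}

In this section $K$ is not a point, $A$ is a skeleton with $m$ elements, and $A_I=S_I(A)$. We have $m\ge2$. Indeed, if $A=\{a\}$, the two skeleton conditions give $S_1(a)=\dots=S_N(a)=a$, and so $K=\{a\}$.

The set $A$ is a skeleton of every $\cS^n$. For suppose that it is a skeleton of $\cS^n$. For each $j$, the sets $A_{jI}$, $I\in\Sigma^n$, cover $A_j$, and their indices span a connected subgraph of the Hata graph for $\cS^{n+1}$. The subgraphs for $i$ and $j$ are therefore joined whenever $A_i$ meets $A_j$. Hence $A$ is a skeleton of $\cS^{n+1}$.

Call $n$ \emph{separating} if each $A_I$, $I\in\Sigma^n$, contains at most one point of $A$. All large $n$ are separating, since the diameters of these sets tend to $0$.

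\subsection{Chains}
Let $a,b\in A$. An \emph{$n$-chain} of length $q\ge0$ from $a$ to $b$ consists of words $I_1,\dots,I_q\in\Sigma^n$ and points $a=x_0,x_1,\dots,x_q=b$ with $x_{i-1},x_i\in A_{I_i}$. Such chains exist, since $A$ is a skeleton of $\cS^n$. Let $d_n(a,b)$ be their least length, and put
$$
D_n=\max_{a,b\in A}d_n(a,b).
$$
A shortest chain repeats no word, so $D_n\le N^n$. Replacing the $i$-th link of a shortest $n$-chain by the image under $S_{I_i}$ of a shortest $k$-chain, we get
\begin{equation}\label{eq:chain}
d_{n+k}(a,b)\le\sum_{i=1}^{d_n(a,b)}d_k\bigl(S_{I_i}^{-1}(x_{i-1}),S_{I_i}^{-1}(x_i)\bigr)\le d_n(a,b)\,D_k.
\end{equation}

\begin{lemma}\label{lem:zipper}
If $n$ is separating and $D_{n+1}=N^{n+1}$, then a rearrangement of $\cS$ is a self-similar zipper.
\end{lemma}

\begin{proof}
Take $a,b\in A$ with $d_{n+1}(a,b)=N^{n+1}$. By \eqref{eq:chain}, $d_n(a,b)=N^n$. So a shortest $n$-chain $I_1,\dots,I_{N^n}$ from $a$ to $b$ uses every word. Any two points of $A$ can be named $a'\in A_{I_i}$ and $b'\in A_{I_j}$ with $i\le j$, and then $d_n(a',b')\le j-i+1$. Thus $d_n(a',b')=N^n$ forces $i=1$ and $j=N^n$, whence $a'=a$ and $b'=b$ because $n$ is separating. In other words, $\{a,b\}$ is the only pair at which $d_n$ equals $N^n$.

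Now take a shortest $1$-chain from $a$ to $b$, with letters $j_1,\dots,j_q$ and points $x_0,\dots,x_q$. By \eqref{eq:chain},
$$
N^{n+1}\le\sum_{i=1}^{q}d_n\bigl(S_{j_i}^{-1}(x_{i-1}),S_{j_i}^{-1}(x_i)\bigr).
$$
The letters are distinct and each term is at most $N^n$. So $q=N$ and each term equals $N^n$. By the first paragraph, $S_{j_i}(\{a,b\})=\{x_{i-1},x_i\}$ for all $i$. Hence $(S_{j_i})_{i=1}^N$ is a zipper.
\end{proof}

\subsection{An order of the cells}

\begin{lemma}\label{lem:order}
Suppose that no rearrangement of $\cS$ is a self-similar zipper. Then for some $n$ there is an enumeration $I_1,\dots,I_L$ of $\Sigma^n$ such that the sets $B_t=A_{I_t}$ satisfy:
\begin{itemize}
\item[(a)] each $B_t$ contains at most one point of $A$, and $B_1$ contains one;
\item[(b)] $B_t$ meets $B_1\cup\dots\cup B_{t-1}$ for $2\le t\le L$;
\item[(c)] $A\subset B_1\cup\dots\cup B_{L-1}$.
\end{itemize}
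\end{lemma}

\begin{proof}
By Lemma \ref{lem:zipper}, $D_k<N^k$ for some $k$, and $D_{kq}\le D_k^q$ by \eqref{eq:chain}. So there is a separating $n$ with $(m-1)D_n<N^n$. Join one point of $A$ to each of the others by a shortest $n$-chain. List the words of these chains in order, chain after chain, omitting repetitions. The corresponding sets satisfy (a) and (b) and cover $A$, while at least one word is still unlisted. Since the Hata graph for $\cS^n$ is connected, the remaining words can be appended one at a time so that (b) persists.
\end{proof}

\section{\textbf{Euler-tour method}}\label{sec:curve}

In this section we prove Theorem \ref{thm:curve}. Replacing $\cS$ by $\cS^n$, we may assume that the given consistent full Euler-partition $P_1,\dots,P_m$ has level $1$. Let $\beta$ be its orientation vector and put $p_j=r_j^s$. We use the following classical result.

\begin{theorem}[Hutchinson \cite{Hut}]\label{thm:Hut}
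The set $K$ is the only non-empty compact set with $K=\bigcup_jS_j(K)$. Under the OSC, $0<\cH^s(K)<\infty$, and $\mu$ is the only Borel probability measure on $K$ with $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$.
\end{theorem}

Call sets \emph{almost disjoint} if their pairwise intersections are $\mu$-null. By scaling, $\mu(S_j(E))=p_j\mu(E)$ for Borel sets $E\subset K$. Since $\sum_jp_j=1$, the sets $S_j(K)$ are almost disjoint.

\subsection{Construction of the curve}
Let $M_{ik}$ be the sum of the $p_j$ for which $S_j(v_k^{\beta_j})$ is an edge of $P_i$. Each column of the matrix $M$ has sum $1$, because each edge is used once. All entries are positive, because the partition is full. By Perron's theorem, such a matrix has a fixed vector $\ell=M\ell$ with positive entries and $\sum_k\ell_k=1$.

Cut $[0,1]$ into consecutive closed intervals $T_1,\dots,T_m$ of lengths $\ell_1,\dots,\ell_m$. Since $\ell=M\ell$, we can cut each $T_i$ into consecutive closed intervals $T_{j,k}$ of length $p_j\ell_k$, one for each edge $S_j(v_k^{\beta_j})$ of $P_i$, in the order of these edges. The $Nm$ intervals $T_{j,k}$ tile $[0,1]$, and we call their endpoints \emph{nodes}. Let $h_{j,k}:T_k\to T_{j,k}$ be the affine bijection of slope $\beta_jp_j$.

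Let $X$ be the set of continuous maps $f:[0,1]\to\R^d$ which send the left and right endpoints of each $T_k$ to the origin and terminus of $v_k$. It is complete in the uniform metric. For $f\in X$, put
$$
\Phi f=S_j\circ f\circ h_{j,k}^{-1}\quad\text{on }T_{j,k}.
$$
This piece runs from the origin to the terminus of $S_j(v_k^{\beta_j})$. As $P_i$ is a trail with the same origin and terminus as $v_i$, the pieces fit together and $\Phi f\in X$. The map $\Phi$ contracts distances by the factor $\max_jr_j$, so it has a fixed point $\psi$:
\begin{equation}\label{eq:psi}
\psi\circ h_{j,k}=S_j\circ\psi\quad\text{on }T_k.
\end{equation}
If $f_0\in X$ is affine on each $T_k$, then $\Phi^qf_0$ traces the broken line $\tau^q(\Lambda)$, and $\Phi^qf_0\to\psi$ uniformly.

\begin{lemma}\label{lem:zoom}
For $x\ne y$ in $[0,1]$ there are a word $I$, possibly empty, and points $x',y'\in[0,1]$ lying in no common $T_{j,k}$, such that
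$$
\psi(x)=S_I(\psi(x')),\qquad\psi(y)=S_I(\psi(y')),\qquad|x-y|=r_I^s\,|x'-y'|.
$$
If $x$ is a node, then so is $x'$.
\end{lemma}

\begin{proof}
As long as both points lie in some $T_{j,k}$, apply $h_{j,k}^{-1}$ to them and use \eqref{eq:psi}. Each step divides their distance by $p_j$, so the process stops. A node in $T_{j,k}$ is sent to an endpoint of $T_k$, which is again a node.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}
It remains to check Definition \ref{def:opt} for $\psi$.

\smallskip
\emph{Image and distribution.} By \eqref{eq:psi}, the compact set $E=\psi([0,1])$ and the measure $\nu=\cL\circ\psi^{-1}$ satisfy $E=\bigcup_jS_j(E)$ and
$$
\nu(B)=\sum_{j,k}p_j\,\cL\bigl(T_k\cap\psi^{-1}(S_j^{-1}(B))\bigr)=\sum_jp_j\,\nu(S_j^{-1}(B)).
$$
So $E=K$ and $\nu=\mu$, by Theorem \ref{thm:Hut}.

\smallskip
\emph{H\"older continuity.} For $x\ne y$, put $R(x,y)=|\psi(x)-\psi(y)|/|x-y|^{1/s}$. In Lemma \ref{lem:zoom} we have $R(x,y)=R(x',y')$. Let $\delta$ be the least length of an interval $T_{j,k}$. If $x$ is a node, then so is $x'$; hence $|x'-y'|\ge\delta$ and $R(x,y)\le c:=\delta^{-1/s}\operatorname{diam}K$. In general, some node $z$ lies strictly between $x'$ and $y'$, and so
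$$
R(x,y)=R(x',y')\le R(z,x')+R(z,y')\le2c.
$$

\smallskip
\emph{Almost injectivity.} Put $E_k=\psi(T_k)$, so that $\psi(T_{j,k})=S_j(E_k)$. Then
$$
\mu(E_i)\le\sum_{T_{j,k}\subset T_i}\mu(S_j(E_k))=\sum_kM_{ik}\,\mu(E_k).
$$
The two sides have the same sum over $i$, so equality holds for every $i$. Thus the sets $S_j(E_k)$ with $T_{j,k}\subset T_1$ are almost disjoint. Since $P_1$ contains a cell, they include $S_j(E_1),\dots,S_j(E_m)$ for some $j$. Hence $E_1,\dots,E_m$ are almost disjoint. As the $S_j(K)$ are almost disjoint too, so are all the $Nm$ sets $S_j(E_k)$. The union $Z$ of their pairwise intersections is therefore a compact null set. Put
$$
K'=K\setminus\bigcup_IS_I(Z),\qquad T'=\psi^{-1}(K'),
$$
where $I$ runs over all words, including the empty one. Both are Borel sets of full measure. If $x\ne y$ and $\psi(x)=\psi(y)$, then Lemma \ref{lem:zoom} gives $\psi(x')=\psi(y')\in Z$, so $\psi(x)\notin K'$. Hence $\psi:T'\to K'$ is a bijection.

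\smallskip
\emph{Measure of images.} Each point of $K'$ has only one preimage in the compact set $[0,1]$, so the inverse $K'\to T'$ is continuous. For a Borel set $F$, the set $\psi(F)\cap K'=\psi(F\cap T')$ is thus Borel, and its preimage is $F\cap T'$. Therefore $\psi(F)$ is $\mu$-measurable and $\mu(\psi(F))=\cL(F\cap T')=\cL(F)$. \qed

\section{\textbf{Primitivity and consistency}}\label{sec:tour}

In this section we assume the hypotheses of Theorem \ref{thm:tour}. Given a cycle $\Lambda=v_1+\dots+v_m$ through $A$, we call the edges $S_I(v_1^{\pm1})$ \emph{marked}. Each cell has exactly one marked edge.

\begin{defi}
An Euler-partition $P_1,\dots,P_m$ is \emph{good} if every $P_i$ contains a marked edge and $P_1$ contains a cell.
\end{defi}

\subsection{Insertion of cells}

\begin{lemma}\label{lem:insert}
Every cycle $\Lambda$ through $A$ is the input of a good Euler-partition whose output is a cycle through $A$.
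\end{lemma}

\begin{proof}
Take $I_1,\dots,I_L$ from Lemma \ref{lem:order}. The $t$-th cell $S_{I_t}(\Lambda^{\pm1})$ is a cycle with vertex set $B_t$. By induction on $t$, we orient the first $t$ cells and distribute their edges into a cyclic sequence of trails, each beginning where the previous one ends, such that
\begin{itemize}
\item the origins of the trails are the points of $A\cap(B_1\cup\dots\cup B_t)$, each occurring once;
\item every trail contains a marked edge.
\end{itemize}
For $t=1$, the only trail is $S_{I_1}(\Lambda)$, started at the point of $A\cap B_1$.

Let $t\ge2$. By (b), one of the trails passes through a point $x\in B_t$. Cut it at $x$ and write it as $U+V$, where $U$ or $V$ may be empty. Let $C$ be the cycle $S_{I_t}(\Lambda)$, started at $x$. Call a point of $A$ \emph{new} if it lies in $B_t$ but in none of $B_1,\dots,B_{t-1}$.

\emph{Case 1: there is no new point.} Replace $U+V$ by $U+C+V$.

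\emph{Case 2: there is a new point $a$.} It is unique by (a), and $a\ne x$. Write $C=C'+C''$, where $C'$ runs from $x$ to $a$ and $C''$ from $a$ to $x$. The corresponding decomposition of $C^{-1}$ is $(C'')^{-1}+(C')^{-1}$. So, by replacing $C$ with $C^{-1}$ if necessary, \emph{we can put the marked edge of the cell in whichever of $C'$ and $C''$ we wish}. Replace $U+V$ by the two trails
$$
U+C'\qquad\text{and}\qquad C''+V.
$$
One of them inherits a marked edge from $U+V$. We orient the cell so that its marked edge falls in the other.

This completes the induction. At $t=L$ there are $m$ trails. By (c), the last step falls under Case 1, so the last cell is contained in one trail. Number the trails cyclically, beginning with that one. Their origins enumerate $A$ and define the output.
\end{proof}

\begin{example}\textbf{Sierpi\'nski carpet.}
Number the corners $a_1,\dots,a_4$ of the square and the eight homotheties $S_j$ counterclockwise, both from the lower left. For $A=\{a_1,\dots,a_4\}$, conditions (a)--(c) hold with $n=1$ and $I_t=t$. Insert the second cell at $S_2(a_1)$ and the third at $x=S_3(a_1)$. At the third step $a_2$ is new, and $U=S_1(v_1)+S_2(v_1)$ holds both marked edges. So the third cell is reversed, giving $C'=S_3(v_4^{-1}+v_3^{-1}+v_2^{-1})$ and $C''=S_3(v_1^{-1})$.
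\end{example}

\subsection{Composition of Euler-partitions}
Let $P$ have input $\Lambda$, output $\Lambda'=v_1'+\dots+v_m'$ and orientation vector $\beta$. Let $Q$ have input $\Lambda'$, output $\Lambda''$ and orientation vector $\gamma$. In the trails of $Q$, replace each edge $S_J((v_i')^{\gamma_J})$ by the trail $S_J(P_i^{\gamma_J})$, which has the same origin and terminus. For fixed $J$, these $m$ trails use each edge of the cells $S_{JI}(\Lambda^{\gamma_J\beta_I})$ exactly once. So we obtain an Euler-partition $Q\circ P$ with input $\Lambda$ and output $\Lambda''$, whose level is the sum of the two levels.

\begin{lemma}\label{lem:compose}
If $P$ and $Q$ are good, then $Q\circ P$ is full, and in particular good.
\end{lemma}

\begin{proof}
Each trail of $Q$ has an edge $S_J((v_1')^{\pm1})$. This edge is replaced by $S_J(P_1^{\pm1})$, which contains a cell.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:tour}.}
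By Lemma \ref{lem:insert}, there are cycles $\Lambda_0,\Lambda_1,\dots$ through $A$ and good Euler-partitions $P^{(t)}$ with input $\Lambda_{t-1}$ and output $\Lambda_t$. There are only $m!$ cycles through $A$, so $\Lambda_t=\Lambda_u$ for some $t$ and some $u\ge t+2$. Then $P^{(u)}\circ\dots\circ P^{(t+1)}$ is consistent, and it is full by Lemma \ref{lem:compose}. \qed

\section{\textbf{Proof of Theorem \ref{thm:main}}}\label{sec:proof}

Let $\cS$ satisfy the OSC and have a skeleton $A$. Since $s>0$ and $\cH^s(K)>0$, the set $K$ is not a point.

Suppose first that, after renumbering, $\cS$ is a zipper with points $x_0,\dots,x_N$. Let $\Lambda$ be the single edge $v_1=\overrightarrow{x_0x_N}$. For suitable signs $\beta_j$,
$$
P_1=S_1(v_1^{\beta_1})+\dots+S_N(v_1^{\beta_N})
$$
is a trail from $x_0$ to $x_N$. It is a consistent Euler-partition with one trail, and it is full because each cell is a single edge. Theorem \ref{thm:curve} gives a space-filling curve of $K$.

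Otherwise, Theorem \ref{thm:tour} provides a consistent full Euler-partition whose input is a cycle through $A$. Being full, it is primitive and has pure cells, so it meets all the conditions of the Euler-tour method. By Theorem \ref{thm:curve}, its substitution generates a space-filling curve of $K$. \qed

\end{document}
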